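\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\own}{\operatorname{own}}
\newcommand{\Take}{\textnormal{\textsc{Take}}}

\title{Local Vertex Connectivity by Counting Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nanongkai, Saranurak and Yingchareonthawornchai, and independently Forster and Yang, showed how to find a vertex cut of size less than $k$ in $O(\nu k^2)$ time when a given seed vertex lies on a side of volume at most $\nu$ of such a cut. Their proofs solve an edge-cut problem in an auxiliary graph and then convert the answer to a vertex cut.

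We give a shorter proof that stays in the input graph. The algorithm is the textbook recursion for bipartite matching, interrupted by a shuffled deck of cards. One counting identity explains both why its output is small and why it rarely misses a cut. The proof covers directed graphs, the approximate version and the $O(\nu k)$ query bound. We also rederive the $\tilde O(m+nk^3)$ bound for $k$-vertex connectivity.
\end{abstract}

\section{Introduction}

A \emph{vertex cut} of a graph $G=(V,E)$ is a set of vertices whose deletion leaves some vertex unable to reach another. The smallest size of such a set is the \emph{vertex connectivity} $\kappa_G$. The first near-linear time algorithms for every constant $\kappa_G$ came from a subroutine that finds an unbalanced cut while reading little of the graph. This paper gives a simpler construction and analysis of that subroutine.

\paragraph{Local Vertex Connectivity (LocalVC).}
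Write $N(L)$ for the set of neighbors of $L$ outside $L$, and $\vol(L)$ for the sum of the degrees in $L$. The problem, posed in \cite{NSY19a}, is to output some vertex cut of size less than $k$ whenever a given seed $x$ admits a set $L$ with
\begin{equation}\label{eq:L}
x\in L,\qquad |N(L)|<k,\qquad \vol(L)\le\nu ,
\end{equation}
and $N(L)$ is a vertex cut. We reprove the main result of Nanongkai, Saranurak and Yingchareonthawornchai \cite[Theorem~1.1]{NSY19b}.

\begin{theorem}[Main Result]\label{thm:main}
Given the adjacency lists of a graph with $n$ vertices and $m$ edges, a vertex $x$, and positive integers $k\le n/4$ and $\nu\le m/(12k)$, a randomized algorithm reads at most $4\nu k$ edges, takes $O(\nu k^2)$ time, and outputs either a vertex cut of size less than $k$ or the symbol $\bot$. If some $L$ satisfies \eqref{eq:L}, the output is $\bot$ with probability at most $1/4$.
\end{theorem}

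The original statement assumes $\nu<m/(8320k)$ and allows error probability $1/2$.

Here is the idea. Every vertex has an \emph{owner}, initially itself, and a vertex may own only itself and its neighbors. A set $X$ can therefore own at most $|X|+|N(X)|$ vertices. The seed tries $k$ times to acquire one more vertex, through a chain of exchanges whose only net loser is a random \emph{donor}. If an attempt fails, the set $A$ that was searched already owns all of $A\cup N(A)$, so $N(A)$ is small. If all attempts succeed, then $L$ has no room for $k$ extra vertices, so some donor was in $L$. This is unlikely because $L$ has small volume.

\paragraph{(Global) Vertex Connectivity.}
With one extra line, the same algorithm handles balanced cuts too. This gives the main application in \cite{NSY19b} without a separate maximum-flow routine.

\begin{theorem}\label{thm:introglobal}
A minimum vertex cut of a non-complete undirected graph can be found with high probability in time $\tilde O(m+n(\kappa_G+1)^3)$, where $\tilde O$ hides factors polylogarithmic in $n$.
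\end{theorem}

\paragraph{Approximation Algorithms and Directed Graphs.}
Theorem~\ref{thm:local} below is the general form of Theorem~\ref{thm:main}. It applies to directed graphs and trades accuracy for time and queries, as does \cite[Theorem~4.1]{NSY19b}. The generality adds no step to the proof.

\paragraph{Earlier proofs.}
Chechik et al.\ \cite{CHI17} found local edge cuts by repeatedly reversing paths, in time exponential in $k$. Choosing the end of each path at random, which gives $O(\nu k^2)$ time, is due to \cite{NSY19b} and to Forster and Yang \cite{FY19}; the two papers were merged in \cite{FNS20}. The shortest edge-cut arguments we know are in Appendix~A of \cite{NSY19b}, which does not give the $O(\nu k)$ query bound, and in the work of Franck and Yingchareonthawornchai \cite{FY21}, who obtain that bound by giving each search a budget of new edges. Recent applications \cite{AHKR26,ALLS26} build on the same algorithm.

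These arguments reach vertex cuts by splitting each vertex in two. One must then analyze path reversal, carry $L$ into the split graph, and repair the returned edge cut, which may use the wrong kind of edges, so that it can be carried back (Lemmas~3.4, 4.4 and~4.5 of \cite{NSY19b}). We make two changes.
\begin{itemize}
\item The split graph and these three steps are replaced by one count, Lemma~\ref{lem:count}. The set visited by a failed search has fewer than $k$ neighbors as it stands. The graph is never modified.
\item Donors are chosen by a finite deck of cards. Its size bounds the number of edges read in every execution. Thus there is no cutoff rule or per-search budget, and there is only one bad event.
\end{itemize}

\paragraph{Borrowed ideas.}
We keep the central idea of \cite{NSY19b,FY19}, augmenting toward a random endpoint. Our exchange chains are augmenting paths in another encoding. Encoding disjoint paths as a matching, with each vertex initially matched to its own copy, is classical \cite{Hof60} (see \cite[Chapter~16]{Sch03}). So are the augmenting search \cite{Kuh55} and the obstruction it finds \cite{Hal35}. The fact we need about the deck is the ``next card red'' puzzle \cite{Win02}. Treating low-degree vertices separately, to ensure that the far side of the cut is nonempty, follows \cite[Lemma~4.5]{NSY19b}. Our contribution is the shorter proof obtained from this combination; the asymptotic bounds are unchanged. The proof of Theorem~\ref{thm:main} invokes none of these results.

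\section{Preliminaries}

Graphs are directed and have no loops or parallel edges. An undirected edge is treated as two opposite edges. Let $N(v)$ be the set of out-neighbors of $v$, and let $\deg(v)=|N(v)|$ and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V$, put
\[
N[X]=\bigcup_{v\in X}N[v],\qquad N(X)=N[X]\setminus X,\qquad \vol(X)=\sum_{v\in X}\deg(v).
\]
Note that $m\le\vol(V)$. A \emph{separation triple} is a partition $(L,S,R)$ of $V$ with $L,R\ne\emptyset$ and no edge from $L$ to $R$. The vertex cuts are the sets $S$ that occur in such triples. In particular, if $X\ne\emptyset$ and $N[X]\ne V$, then $N(X)$ is a vertex cut.

We use a RAM that can draw a uniform random integer in constant time. As usual for local algorithms, tables indexed by vertices are initialized lazily, so untouched entries cost nothing.

\section{Local vertex connectivity}\label{sec:local}

\begin{theorem}\label{thm:local}
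Algorithm~\ref{alg} receives the adjacency lists of a directed graph, a seed $x$, and integers $k,\nu\ge1$ and $\gamma\ge0$ such that
\begin{equation}\label{eq:pre}
\gamma\le k\le n/4,\qquad \gamma<\nu,\qquad 12\nu(k+\gamma)\le m(\gamma+1).
\end{equation}
It reads at most $\lceil4\nu(k+\gamma)/(\gamma+1)\rceil$ distinct edges and takes $O(\nu k^2/(\gamma+1))$ time. Moreover:
\begin{itemize}
\item its output is always either $\bot$ or a vertex cut of size less than $k+\gamma$;
\item if some $L$ satisfies \eqref{eq:L}, its output is $\bot$ with probability at most $1/4$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} is the case $\gamma=0$. The conditions of \cite[Theorem~4.1]{NSY19b}, together with the bound $k\le n/4$ assumed in its proof, imply \eqref{eq:pre}. Since $\lfloor\epsilon k\rfloor+1>\epsilon k$, we also get the approximate version.

\begin{corollary}
For $\epsilon\in(0,1]$ and $\gamma=\lfloor\epsilon k\rfloor$, the algorithm of Theorem~\ref{thm:local} reads $O(\nu/\epsilon)$ edges and takes $O(\nu k/\epsilon)$ time, and any cut it returns has size less than $\lfloor(1+\epsilon)k\rfloor$.
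\end{corollary}

\begin{algorithm}[ht]
\caption{$\mathrm{LocalVC}(x,\nu,k,\gamma)$}\label{alg}
\SetKwFor{Rep}{repeat}{times}{}
\SetKwProg{Proc}{procedure}{}{}
$K\gets k+\gamma$ and $D\gets\lceil 4\nu K/(\gamma+1)\rceil$.\;
Shuffle a deck of $D$ cards, exactly $K$ of which are red.\;
Initially $\own(u)=u$ for every vertex $u$.\;
\Rep{$K$}{
  $A\gets\emptyset$.\;
  \If{$\Take(x)$ \textnormal{fails}}{
    \Return $N(v)$ if some $v\in A$ has $\deg(v)<K$, and $N(A)$ otherwise.\label{ln:out}\;
  }
}
\Return $\bot$.\;
\BlankLine
\Proc{$\Take(v)$}{
  Add $v$ to $A$.\;
  \ForEach{$u\in N[v]$}{
    If $u\ne v$ and the edge $(v,u)$ is being read for the first time, it draws the top card. If that card is red, \Return success.\label{ln:card}\;
    If $\own(u)\notin A$ and $\Take(\own(u))$ succeeds, set $\own(u)\gets v$ and \Return success.\;
  }
  \Return failure.\;
}
\end{algorithm}

In words, $v$ looks for a vertex $u$ to take, and first asks the present owner of $u$ to find a replacement. A vertex whose edge draws a red card does without a replacement.

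The loop over $N[v]$ handles $v$ first and then follows the adjacency list. An edge draws at most one card in the whole execution; a counter per vertex records how much of its list has been read. The deck exists because $\gamma<\nu$ gives $D\ge K$.

Call an iteration of the repeat-loop a \emph{round}. Success propagates through all active calls, so a round succeeds exactly when some edge $(y,u)$ draws a red card in it. We call $y$ the \emph{donor} of that round. Owners change only after this card is drawn.

Both halves of the correctness proof rest on the following count.

\begin{lemma}\label{lem:count}
Let $x\in X\subseteq V$. After any number of successful rounds, the members of $X$ together own exactly
\[
|X|+(\text{number of these rounds whose donor is outside }X)
\]
vertices, all of which lie in $N[X]$.
\end{lemma}

\begin{proof}
A vertex $v$ only ever owns members of $N[v]$, and initially $X$ owns $|X|$ vertices. When a red card is drawn, the active calls are on distinct vertices $x=v_0,v_1,\dots,v_r=y$. As these calls return, each $v_i$ with $i<r$ takes one vertex from $v_{i+1}$. The net effect on the counts is that $x$ gains one and $y$ loses one. So the total for $X$ grows by one if $y\notin X$ and is unchanged otherwise.
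\end{proof}

\begin{lemma}\label{lem:time}
The deck contains a red card at the start of every round and whenever a card is requested. The algorithm reads at most $D$ distinct edges and takes $O(KD)=O(\nu k^2/(\gamma+1))$ time.
\end{lemma}

\begin{proof}
There are $K$ red cards and at most $K$ rounds, and a red card ends the search of its round. This proves the first claim. Every edge read has drawn a card, so at most $D$ are read.

The owner of $u$ is either $u$ or a vertex on which $\Take$ has been called. By induction, $\Take$ is therefore called only on $x$ and on heads of edges already read. Hence a round makes at most $D+1$ calls, and it scans each edge at most once. It costs $O(D)$ time, as do the shuffle and line~\ref{ln:out}.
\end{proof}

It remains to prove the two guarantees on the output.

\begin{lemma}\label{lem:sound}
Any set returned is a vertex cut of size less than $K$.
\end{lemma}

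\begin{proof}
In the failed round no owner changes and every $v\in A$ finishes its loop. Thus every vertex of $N[A]$ has its owner in $A$. Fewer than $K$ rounds have succeeded, so Lemma~\ref{lem:count} gives $|N[A]|<|A|+K$, that is, $|N(A)|<K$. Either output therefore has size less than $K$.

If the output is $N(v)$, it is a cut because $|N[v]|\le K\le n/2$. Otherwise all degrees in $A$ are at least $K$, and we must check that $N[A]\ne V$. Every edge with tail in $A$ has drawn a card and the deck is not empty, so $\vol(A)\le D-1<m/3$ by \eqref{eq:pre}. If $N[A]=V$, then fewer than $K\le n/2$ vertices lie outside $A$, whence
\[
\vol(V\setminus A)\le Kn\le 2K|A|\le2\vol(A).
\]
This gives $m\le3\vol(A)<m$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If $L$ satisfies \eqref{eq:L}, then $\Pr[\text{the output is }\bot]\le1/4$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of rounds whose donor is in $L$. If the output is $\bot$, all $K$ rounds succeeded, and Lemma~\ref{lem:count} gives $|L|+K-Z\le|N[L]|<|L|+k$. Hence $Z\ge\gamma+1$.

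Now fix an edge $e$. Whether $e$ draws the $j$th card is determined by the first $j-1$ cards. Given those cards, the $j$th card is exactly as likely to be red as the bottom card of the deck. So
\[
\Pr[e\text{ draws a red card}]=\sum_{j=1}^{D}\Pr[e\text{ draws card }j\text{ and the bottom card is red}]\le\frac KD .
\]
At most $\nu$ edges have their tail in $L$, so $\mathbb E[Z]\le\nu K/D\le(\gamma+1)/4$. By Markov's inequality, $\Pr[Z\ge\gamma+1]\le1/4$.
\end{proof}

Lemmas~\ref{lem:time}--\ref{lem:complete} prove Theorem~\ref{thm:local}, and with it Theorem~\ref{thm:main}.

\section{Vertex connectivity}

This section derives Theorem~\ref{thm:introglobal}. Sampling seeds at each volume scale is the method of \cite{NSY19a}, and fixing a vertex on the far side of the cut is standard; see, for example, \cite{CQ21}.

\begin{theorem}\label{thm:global}
Given a directed graph and an integer $1\le k<n$, in $O(n+mk^2\log^2n)$ time one can output either a vertex cut of size less than $k$ or $\bot$. If such a cut exists, one is output with high probability.
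\end{theorem}

We use a \emph{rooted} variant of Algorithm~\ref{alg}, which has $\gamma=0$ and receives a vertex $t\notin N[x]$. After line~\ref{ln:card}, insert ``if $u=t$, return success'', and in this case too call $v$ the donor. In line~\ref{ln:out}, always return $N(A)$.

\begin{lemma}\label{lem:rooted}
For all $\nu,k\ge1$, the rooted variant takes $O(\nu k^2)$ time and returns $\bot$ or a vertex cut of size less than $k$. If some $L$ satisfies \eqref{eq:L} and $t\notin N[L]$, it returns $\bot$ with probability at most $1/4$.
\end{lemma}

\begin{proof}
The proofs of Lemmas~\ref{lem:count} and~\ref{lem:time} still apply. A failed round gives $|N(A)|<k$ as in Lemma~\ref{lem:sound}. It also gives $t\notin N[A]$, so $N(A)$ is a cut. Since $t\notin N[L]$, a member of $L$ can become a donor only through a red card, so the proof of Lemma~\ref{lem:complete} applies as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
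Run the following on $G$ and on its reverse, which has the same vertex cuts. If some $v$ has $\deg(v)<k$, return $N(v)$. Otherwise sort the adjacency lists, and for each power of two $\nu$ with $1\le\nu<2m$ perform $\lceil c(m/\nu)\ln n\rceil$ trials, where $c$ is a constant. A trial lets $x$ be the tail of a uniformly random edge. If $\deg(x)\le\nu$ and $N[x]\ne V$, it picks $t$ uniformly from $V\setminus N[x]$, which takes $O(\nu)$ time, and runs the rooted variant. Return the first cut found, or $\bot$ if there is none. Each of the $O(\log n)$ values of $\nu$ costs $O(mk^2\log n)$ time.

Suppose there is a separation triple $(L,S,R)$ with $|S|<k$. In $G$ or in its reverse we may take $|L|\le|R|$. Consider the $\nu$ with $\vol(L)\le\nu<2\vol(L)$. A trial has $x\in L$ with probability at least $\nu/(2m)$. In that case $k\le\deg(x)\le\nu$, the set $V\setminus N[x]$ contains $R$, and
\[
|V\setminus N[x]|<n-|S|=|L|+|R|\le2|R|.
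\]
So $t\in R$ with probability at least $1/2$. By Lemma~\ref{lem:rooted}, each trial finds a cut with probability at least $3\nu/(16m)$. All of them fail with probability at most $n^{-3c/16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introglobal}]
Nagamochi and Ibaraki \cite{NI92} compute, in $O(m+n)$ time, a spanning subgraph $H$ with at most $kn$ edges and the following property: for $j\le k$, two vertices joined by $j$ internally disjoint paths in $G$ are also so joined in $H$. The ends of an omitted edge must have $k$ such paths in $H$, since that edge supplies one more in $G$. Hence $G$ and $H$ have the same vertex cuts of size less than $k$.

Applying Theorem~\ref{thm:global} to $H$ takes $O(nk^3\log^2n)$ time. Doubling followed by binary search on $k\le n-1$ finds a minimum cut with $O(\log n)$ such calls. With high probability all of them are correct and have $k\le2(\kappa_G+1)$.
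\end{proof}

\end{document}
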